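# Drinfel'd Polynomials from Traces

Claude

*Autonomous unpublished manuscript*

## Introduction

The finite-dimensional irreducible representations of a quantum affine algebra are labelled by their Drinfel'd polynomials, and much of their theory, including that of $q$-characters, starts from this fact. Chari and Pressley proved it for untwisted algebras in [1] and [3], and for twisted algebras in [4], Theorem 3.1.

The difficulty lies in rank one, above all in type $A_2^{(2)}$. In [4], the polynomial is extracted from a formula for a product of divided powers of root vectors, whose proof takes ten auxiliary identities and a cubic Serre relation. The other nodes are handled by the classification in [1], and the converse uses the Drinfel'd–Jimbo coproduct of the loop generators. Hernandez [12] adapted that proof so as to avoid the Drinfel'd–Serre relations. The recent treatment of the Yangian of $sl_2$ in [10] also rests on an identity for powers of root vectors. Neguţ and Wang [15] compare twisted and untwisted simple modules by means of shuffle algebras, which we shall not need.

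In this paper we prove the twisted classification without any such identity, and without assuming the untwisted one. The main observation is that a commutator has trace zero. It follows that the poles of the loop weights of a finite-dimensional representation must cancel, so a pole of order $d$ forces a string of at least $d+1$ loop weights. If the highest weight were not given by a polynomial, these strings would never end. The argument is the same at every node, and uses no relation between two raising or two lowering operators. For the converse, we need only that a certain Laurent polynomial in the roots of the Drinfel'd polynomial vanishes. This can be checked when the roots are indeterminates.

Several ingredients are known. Loop weights and the functions $A_a$ below come from Frenkel and Reshetikhin [9]. Lemma 4.2 is a version of results of Mukhin and Young [14] and Young [16]. The divisibility found in Lemma 4.3 belongs to the description of $q$-characters in [8], [9] and [12], which is obtained there with the classification already in hand. Deriving it from a trace, and deducing the classification from it, appears to be new. Lemma 4.4 is Drinfel'd's coproduct with Hernandez's formal parameter [11], and Section 5 follows the plan of [3], Sect. 5.

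Apart from elementary facts about $U_q(sl_2)$, we assume only what is needed to state the theorem: the Drinfel'd realization, and the existence of irreducible highest weight modules.

## 1 Twisted quantum loop algebras

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Fix a diagram automorphism $\sigma$ of order $m\in\{2,3\}$ and a primitive $m$th root of unity $\omega$. The set $I_\sigma$ of $\sigma$-orbits indexes the simple roots $\alpha_i$ of the fixed subalgebra $\mathfrak g_0$. Let $(a^\sigma_{ij})$ be the twisted affine Cartan matrix, indexed by $\hat I_\sigma=I_\sigma\sqcup\{0\}$ and symmetrized by coprime positive integers $d_i$. Throughout, $q\in\mathbb C^\times$ is not a root of unity, and $q_i=q^{d_i}$.

The algebra $U=U_q(L(\mathfrak g)^\sigma)$ has generators $e_i^\pm$, $k_i^{\pm1}$ ($i\in\hat I_\sigma$). The $k_i$ commute, and

$$k_ie_j^\pm k_i^{-1}=q_i^{\pm a_{ij}^\sigma}e_j^\pm,\qquad [e_i^+,e_j^-]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},$$

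$$\sum_{r=0}^{1-a^\sigma_{ij}}(-1)^r\begin{bmatrix}1-a^\sigma_{ij}\\ r\end{bmatrix}_{q_i}(e_i^\pm)^re_j^\pm(e_i^\pm)^{1-a^\sigma_{ij}-r}=0\quad(i\ne j).$$

One further relation sets the canonical central element equal to one, and so expresses $k_0$ as a Laurent monomial in the other $k_i$.

For $i,j\in I$, the symbols $q_i,\alpha_i,e_i^\pm,k_i,a^\sigma_{ij}$ refer to the orbits of $i$ and $j$. Put

$$t=\begin{cases}q^2&\text{in type }A_{2n}^{(2)},\\ q&\text{otherwise,}\end{cases}\qquad p_i=\begin{cases}m&\text{if }\sigma(i)=i,\\ 1&\text{otherwise,}\end{cases}\qquad s_i=t^{p_i}.$$

Call $i$ *special* if $a_{i\sigma(i)}=-1$, which happens only in type $A_{2n}^{(2)}$. Then $s_i=q_i^2$ if $i$ is special, and $s_i=q_i$ if not.

We need the following part of the Drinfel'd realization (see [7], [13], and [5], [6]).

**Theorem 1.1.** *The algebra $U$ is generated by elements $X^\pm_{i,k}$, $H_{i,l}$, $K_i^{\pm1}$ ($i\in I$, $k,l\in\mathbb Z$, $l\neq0$), where $K_i=k_i$ and $X_{i,0}^\pm$ is a non-zero multiple of $e_i^\pm$. The $K_i$ and $H_{i,l}$ all commute, and*

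$$X^\pm_{\sigma(i),k}=\omega^kX^\pm_{i,k},\qquad H_{\sigma(i),l}=\omega^lH_{i,l},\tag1$$

$$K_iX^\pm_{j,k}K_i^{-1}=q_i^{\pm a^\sigma_{ij}}X^\pm_{j,k},\tag2$$

$$[H_{i,l},X^\pm_{j,k}]=\pm\frac1l\sum_{r\in\mathbb Z/m\mathbb Z}\omega^{lr}\,\frac{t^{la_{i\sigma^r(j)}}-t^{-la_{i\sigma^r(j)}}}{q_i-q_i^{-1}}\,X^\pm_{j,k+l},\tag3$$

$$[X^+_{i,k},X^-_{j,k'}]=\sum_{r\in\mathbb Z/m\mathbb Z}\delta_{\sigma^r(i),j}\,\omega^{rk'}\,\frac{\Psi^+_{i,k+k'}-\Psi^-_{i,k+k'}}{q_i-q_i^{-1}},\tag4$$

$$F_{ij}(z,w)X_i^-(z)X_j^-(w)=G_{ij}(z,w)X_j^-(w)X_i^-(z).\tag5$$

*Here $X_i^-(z)=\sum_{k\in\mathbb Z}X^-_{i,k}z^{-k}$,*

$$\Psi_i^\pm(u)=\sum_{k\in\mathbb Z}\Psi^\pm_{i,k}u^k=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{l>0}H_{i,\pm l}u^{\pm l}\Big),$$

*and $F_{ij},G_{ij}$ are homogeneous polynomials of degree $m$, with $F_{ij}$ monic of degree $m$ in $z$.*

By (1), the elements $X^\pm_{i,k}$, $H_{i,k}$ and $\Psi^\pm_{i,k}$ vanish unless $p_i$ divides $k$. Let $U^\pm$ be generated by the $X^\pm_{i,k}$, and $U^0$ by the $K_i^{\pm1}$ and $H_{i,l}$. Relations (2)–(4) allow us to reorder any product of generators, so $U=U^-U^0U^+$.

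## 2 Two auxiliary algebras

Fix $i\in I$ and write $s=s_i$. According as $i$ is not or is special, set

$$g(x)=\frac{s^2-x}{1-s^2x},\qquad c_l=\frac{(s^l-s^{-l})(s^l+s^{-l})}{l},$$

or

$$g(x)=\frac{(s^2-x)(1+sx)}{(1-s^2x)(s+x)},\qquad c_l=\frac{(s^l-s^{-l})(s^l+s^{-l}-(-1)^l)}{l}.$$

**Lemma 2.1.**

*(i) We have $g(x)g(x^{-1})=1$ and $g(x)=g(0)\exp\sum_{l>0}c_lx^l$. Moreover, $c_{-l}=c_l\ne0$ for all $l\neq 0$.*

*(ii) The function $g(x)+1$ has a simple zero at $x=1$.*

*(iii) On the set $s^{\mathbb Z}$, the function $g$ has a simple zero at $s^2$, a simple pole at $s^{-2}$, and no other zeros or poles.*

*Proof.* Parts (i) and (iii) are immediate, as $s$ is not a root of unity. For (ii), the function $g(x)+1$ equals

$$\frac{(1+s^2)(1-x)}{1-s^2x}\qquad\text{or}\qquad\frac{s(1+s)(1-x^2)}{(1-s^2x)(s+x)}.\qquad\square$$

**Definition 2.2.** Let $\mathcal A$ be the algebra generated by $x_k^\pm$ ($k\in\mathbb Z$) and by commuting elements $K^{\pm1}$, $h_l$ ($l\in\mathbb Z\setminus\{0\}$), subject only to

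$$Kx_k^\pm K^{-1}=g(0)^{\pm1}x_k^\pm,\qquad[h_l,x_k^\pm]=\pm c_lx^\pm_{k+l},\tag6$$

$$[x_k^+,x_{k'}^-]=\phi^+_{k+k'}-\phi^-_{k+k'},\tag7$$

where

$$\phi^\pm(u)=\sum_{k\in\mathbb Z}\phi^\pm_ku^k=K^{\pm1}\exp\Big(\pm\sum_{l>0}h_{\pm l}u^{\pm l}\Big).$$

Taking $j=i$ in (2)–(4) shows that there is a homomorphism $\varphi_i:\mathcal A\to U$ with

$$x_k^+\mapsto\frac{q_i-q_i^{-1}}{p_i}X^+_{i,p_ik},\qquad x_k^-\mapsto X^-_{i,p_ik},\qquad h_l\mapsto(q_i-q_i^{-1})H_{i,p_il},\qquad K\mapsto K_i.$$

It takes $\phi^\pm(u^{p_i})$ to $\Psi_i^\pm(u)$.

A *loop weight* $\mu$ is a choice of numbers $\mu(K)\in\mathbb C^\times$ and $\mu(h_l)\in\mathbb C$. It is determined by the series $\mu^\pm(u)$ obtained by substituting these numbers in $\phi^\pm(u)$. Loop weights form a group under multiplication of the series. If $\mu^+$ and $\mu^-$ are the expansions at $0$ and $\infty$ of a single rational function, we call $\mu$ *rational* and identify it with that function.

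By 2.1(i), for each $a\in\mathbb C^\times$ there is a rational loop weight

$$A_a(u)=g(au),\qquad\text{with}\quad A_a(K)=g(0),\quad A_a(h_l)=c_la^l.$$

The $A_a$ are multiplicatively independent. Indeed, a relation $\prod_aA_a^{n_a}=1$ gives $\sum_an_aa^l=0$ for all $l>0$, so every $n_a$ is zero by Vandermonde.

For a polynomial $P$ with $P(0)=1$, we also have the rational loop weight

$$\psi_P(u)=s^{\deg P}\frac{P(s^{-2}u)}{P(u)}.$$

A *highest weight vector* of weight $\psi$ in an $\mathcal A$-module is a non-zero vector which is killed by every $x_k^+$, and on which $K$ and the $h_l$ act by $\psi$.

## 3 Highest weight representations

A $U$-module $V$ is of *type I* if every $k_i$ ($i\in\hat I_\sigma$) is diagonalizable with eigenvalues in $q_i^{\mathbb Z}$. It is then graded by the weight lattice of $\mathfrak g_0$, and $X^\pm_{i,k}V_\lambda\subset V_{\lambda\pm\alpha_i}$.

We call $V$ a *highest weight representation* if it is generated by a non-zero vector $v$ with

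$$X^+_{i,k}v=0,\qquad\Psi_i^\pm(u)v=\psi_i^\pm(u)v\qquad(i\in I,\ k\in\mathbb Z)$$

for some series $\psi_i^\pm(u)\in\mathbb C[[u^{\pm1}]]$. For a type I module these series satisfy

$$\psi^\pm_{\sigma(i)}(u)=\psi_i^\pm(\omega u),\qquad\psi_i^+(0)\,\psi_i^-(\infty)=1,\qquad\psi_i^+(0)\in q_i^{\mathbb Z}.\tag8$$

Conversely, the standard Verma construction attaches to every family $\boldsymbol\psi=(\psi_i^\pm)$ satisfying (8) a unique irreducible highest weight representation $V(\boldsymbol\psi)$ (see [4], Sect. 3, and [6] for the triangular decomposition). The $K_i$ grade it by the weight lattice of $\mathfrak g_0$.

We can now state the theorem of Chari and Pressley.

**Theorem 3.1.**

*(i) A finite-dimensional irreducible $U$-module of type I is a highest weight representation.*

*(ii) The module $V(\boldsymbol\psi)$ is finite-dimensional if and only if, for each $i\in I$, there is a polynomial $P_i$ with $P_i(0)=1$ such that $\psi_i^+(u)$ and $\psi_i^-(u)$ are the expansions at $0$ and $\infty$ of*

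$$s_i^{\deg P_i}\,\frac{P_i(s_i^{-2}u^{p_i})}{P_i(u^{p_i})}.$$

*Remarks.* 1. The pair $(s_i,p_i)$ is $(q^2,1)$ if $i$ is special, $(t,1)$ if $a_{i\sigma(i)}=0$, and $(q^m,m)$ if $\sigma(i)=i$. These are the three cases of [4], Theorem 3.1. In type $A_{2n}^{(2)}$ with $n\ge2$, the $q$ printed there in the second case has to be read as $t=q^2$, since $q_i=q^2$ at those nodes.

2. A finite-dimensional $V(\boldsymbol\psi)$ is automatically of type I. Indeed, $k_0$ is diagonalizable, and its eigenvalues lie both in $q^{\mathbb Z}$ and, by the theory of $U_{q_0}(sl_2)$, in $\pm q_0^{\mathbb Z}$.

For part (i), take a maximal weight space. It is killed by the $X^+_{i,k}$ and preserved by the commutative algebra $U^0$. It therefore contains a common eigenvector of $U^0$, and this vector generates the module by irreducibility.

Part (ii) will be deduced in Section 5 from the next two propositions, which are proved in Section 4.

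**Proposition 3.2.** *If a finite-dimensional $\mathcal A$-module has a highest weight vector of weight $\psi$, and $\psi(K)\in q^{\mathbb Z}$, then $\psi=\psi_P$ for some polynomial $P$ with $P(0)=1$.*

**Proposition 3.3.** *Let $v$ be a highest weight vector of weight $\psi_P$ in any $\mathcal A$-module. If $N>2\deg P$, then*

$$x^+_{k_1}\cdots x^+_{k_N}(x_0^-)^Nv=0\qquad\text{for all }k_1,\dots,k_N\in\mathbb Z.$$

## 4 The rank one case

We first record how poles are detected by formal series.

**Lemma 4.1.** *Let $f^\pm\in\mathbb C[[u^{\pm1}]]$, and let $Q$ be a non-zero polynomial. Then $Q\cdot(f^+-f^-)=0$ if and only if $f^+$ and $f^-$ are the expansions at $0$ and $\infty$ of $R/Q$, for some polynomial $R$.*

*Proof.* If $Qf^+=Qf^-$, this series involves no negative powers of $u$ and no powers above $\deg Q$, so it is a polynomial $R$. The converse is clear. $\square$

Let $M$ be a finite-dimensional $\mathcal A$-module. Decompose it as $M=\bigoplus_\mu M_\mu$ into joint generalized eigenspaces of $K$ and the $h_l$, with projections $\pi_\mu$. We say that $\mu$ *occurs* if $M_\mu\ne0$.

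**Lemma 4.2.** *Fix a sign, and suppose that the operators $y_k=\pi_\nu x_k^\pm\pi_\mu$ are not all zero. Then there is $b\in\mathbb C^\times$ such that $\nu=\mu A_b^{\pm1}$ and $\sum_ky_ku^k$ is killed by a power of $1-bu$.*

*Proof.* Let $Y\subset\operatorname{Hom}(M_\mu,M_\nu)$ be the span of the $y_k$. By (6), the operator $S=\pm c_1^{-1}\operatorname{ad}h_1$ takes $y_k$ to $y_{k+1}$. Hence $S$ is invertible on $Y$, and $\operatorname{ad}h_l=\pm c_lS^l$ on $Y$ for all $l\neq0$.

The only eigenvalue of $\operatorname{ad}h_l$ on $\operatorname{Hom}(M_\mu,M_\nu)$ is $\nu(h_l)-\mu(h_l)$. Thus $S$ has a single eigenvalue $b\ne0$ on $Y$, and $\nu(h_l)=\mu(h_l)\pm c_lb^l$. Conjugation by $K$ likewise gives $\nu(K)=g(0)^{\pm1}\mu(K)$. So $\nu=\mu A_b^{\pm1}$.

Finally, $S-b$ is nilpotent on $Y$, and $S$ acts on $\sum_ky_ku^k$ as multiplication by $u^{-1}$. $\square$

For a non-zero rational function $\mu$, let $\operatorname{pol}_a(\mu)$ be the order of its pole at $u=a^{-1}$, a zero counting as a pole of negative order. The following lemma is the heart of the proof.

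**Lemma 4.3.** *Let $a\in\mathbb C^\times$. Suppose that a rational loop weight $\mu$ occurs in $M$, and that $\mu A_a^r$ does not occur for any $r>0$. Then $\mu A_a^{-n}$ occurs for some $n\ge0$ with $n\ge\operatorname{pol}_a(\mu)$.*

*Proof.* Put

$$f(x)=\sum_{r\ge0}\dim\big(M_{\mu A_a^{-r}}\big)\,x^r,\qquad\pi=\sum_{r\in\mathbb Z}\pi_{\mu A_a^r},\qquad\pi'=1-\pi.$$

Then $f$ is a non-zero polynomial, and the series $\operatorname{tr}(\pi\phi^\pm(u))$ are the two expansions of the rational function

$$T(u)=\mu(u)\,f\big(g(au)^{-1}\big).$$

Since $\operatorname{tr}(\pi x_k^+\pi x_0^-)=\operatorname{tr}(\pi x_0^-\pi x_k^+)$, relation (7) gives

$$\operatorname{tr}\big(\pi(\phi^+_k-\phi^-_k)\big)=\operatorname{tr}\big((\pi x_k^+\pi')\,x_0^-\big)-\operatorname{tr}\big(x_0^-\,(\pi'x_k^+\pi)\big).\tag9$$

The operators $\pi x_k^+\pi'$ and $\pi'x_k^+\pi$ are sums of blocks as in 4.2. Each block joins a loop weight in $\mu A_a^{\mathbb Z}$ to one outside this set, so its parameter $b$ differs from $a$. The generating series of (9) is therefore killed by a product of factors $1-bu$ with $b\ne a$. By 4.1, $T$ has no pole at $u=a^{-1}$.

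By 2.1(ii), the function $g(au)^{-1}+1$ has a simple zero at $u=a^{-1}$. Hence $f$ vanishes at $-1$ to order at least $\operatorname{pol}_a(\mu)$, and we can take $n=\deg f$. $\square$

*Proof of 3.2.* We may assume that the module $M$ is generated by the highest weight vector $v$. It is then spanned by the vectors $x^-_{k_1}\cdots x^-_{k_N}v$. By 4.2,

$$\text{every loop weight occurring in $M$ has the form }\ \psi A_{b_1}^{-1}\cdots A_{b_N}^{-1},\quad N\ge0.\tag{10}$$

Again by 4.2, the series $\sum_kx_k^+u^k$ acting on $M$ is killed by a non-zero polynomial. As $(\psi^+_k-\psi^-_k)v=x_k^+x_0^-v$, it follows from 4.1 that $\psi$ is rational. Note that $\psi(0)\psi(\infty)=1$.

Fix $a\in\mathbb C^\times$ and put $a_j=as^{-2j}$. Starting from $\mu_0=\psi$ and $n_{-1}=0$, we choose integers $n_0,n_1,\ldots\ge0$ such that each

$$\mu_j=\psi\prod_{0\le l<j}A_{a_l}^{-n_l}$$

occurs in $M$. Suppose that $\mu_j$ has been constructed. By (10) and the independence of the $A_b$, no $\mu_jA_{a_j}^r$ with $r>0$ occurs. By 2.1(iii),

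$$\operatorname{pol}_{a_j}(\mu_j)=\operatorname{pol}_{a_j}(\psi)+n_{j-1}.$$

Lemma 4.3 therefore supplies $n_j\ge0$ such that $\mu_{j+1}$ occurs and

$$n_j\ge n_{j-1}+\operatorname{pol}_{a_j}(\psi).$$

Only finitely many loop weights occur, so $n_j=0$ for large $j$. Summing the inequalities, we obtain

$$\kappa(a):=-\sum_{j\ge0}\operatorname{pol}_{as^{-2j}}(\psi)\ \ge\ 0\qquad\text{for every }a\in\mathbb C^\times.\tag{11}$$

We claim that $\kappa$ has finite support. It vanishes identically on all but finitely many cosets $as^{2\mathbb Z}$. On any coset, for large $j$,

$$\kappa(as^{-2j})=0,\qquad\kappa(as^{2j})=-\sum_{b\in as^{2\mathbb Z}}\operatorname{pol}_b(\psi).$$

The latter numbers, one for each coset, are non-negative by (11). Their sum is zero, because $\psi$ has as many zeros as poles in $\mathbb C^\times$. So they all vanish, which proves the claim.

Hence $P(u)=\prod_a(1-au)^{\kappa(as^{-2})}$ is a polynomial, and $P(s^{-2}u)=\prod_a(1-au)^{\kappa(a)}$. It follows that

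$$\operatorname{pol}_a(\psi_P)=\kappa(as^{-2})-\kappa(a)=\operatorname{pol}_a(\psi)\qquad\text{for all }a.$$

So $\psi=C\psi_P$ for a constant $C$. The condition $\psi(0)\psi(\infty)=1$ gives $C=\pm1$. Finally, $C=1$ because $\psi(K)\in q^{\mathbb Z}$ and $-1\notin q^{\mathbb Z}$. $\square$

We turn to 3.3. Put $x^\pm(z)=\sum_kx_k^\pm z^{-k}$ and $\delta(z)=\sum_{k\in\mathbb Z}z^k$. Relation (7) reads

$$[x^+(z),x^-(w)]=\delta(z/w)\big(\phi^+(1/z)-\phi^-(1/z)\big).$$

Exponentiating (6) and using 2.1(i) gives, for $\varepsilon=\pm$,

$$\phi^\varepsilon(u)\,x^\pm(z)=g(uz)^{\pm1}x^\pm(z)\,\phi^\varepsilon(u),\tag{12}$$

where $g(uz)^{\pm1}$ is expanded in powers of $uz$ if $\varepsilon=+$, and of $(uz)^{-1}$ if $\varepsilon=-$.

**Lemma 4.4.** *Let $a$ be an indeterminate. There is an algebra homomorphism $\Delta_a:\mathcal A\to(\mathcal A\otimes\mathcal A)((a))$ such that*

$$K\mapsto K\otimes K,\qquad h_l\mapsto h_l\otimes1+a^l(1\otimes h_l),$$

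$$x^+(z)\mapsto x^+(z)\otimes1+\phi^-(1/z)\otimes x^+(z/a),$$

$$x^-(w)\mapsto x^-(w)\otimes\phi^+(a/w)+1\otimes x^-(w/a).$$

*Proof.* Each coefficient of these series is a Laurent series in $a$. Relations (6) hold term by term, and $\phi^\pm(u)\mapsto\phi^\pm(u)\otimes\phi^\pm(au)$.

The commutator of the last two expressions has four terms. Clearly $x^+(z)\otimes1$ commutes with $1\otimes x^-(w/a)$. By (12), the two products of $\phi^-(1/z)\otimes x^+(z/a)$ and $x^-(w)\otimes\phi^+(a/w)$ are obtained by multiplying

$$x^-(w)\phi^-(1/z)\otimes x^+(z/a)\phi^+(a/w)$$

by $g(w/z)^{-1}$ and by $g(z/w)$, both expanded in powers of $z/w$. These factors agree by 2.1(i), so this commutator also vanishes.

The remaining two terms add up to $\delta(z/w)$ times

$$\big(\phi^+(1/z)-\phi^-(1/z)\big)\otimes\phi^+(a/z)+\phi^-(1/z)\otimes\big(\phi^+(a/z)-\phi^-(a/z)\big).$$

This is the image of $\phi^+(1/z)-\phi^-(1/z)$, which proves (7). $\square$

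We also need the smallest non-trivial representation (compare [1] and [4], Proposition 4.4). Let $r=2$ if $i$ is special, and $r=1$ otherwise. Put

$$b_1=1,\qquad b_2=-s,\qquad\gamma=s-s^{-1},\qquad\theta_0=\psi_{1-u},\qquad\theta_j=\theta_{j-1}A_{b_j}^{-1}\quad(1\le j\le r).$$

**Lemma 4.5.** *There is an $\mathcal A$-module $W$ with basis $v_0,\dots,v_r$, in which $K$ and the $h_l$ act on $v_j$ by $\theta_j$, and*

$$x_k^-v_{j-1}=b_j^kv_j,\qquad x_k^+v_j=\gamma b_j^kv_{j-1}\quad(1\le j\le r),\qquad x_k^+v_0=x_k^-v_r=0.$$

*Proof.* Relations (6) hold by the definition of $\theta_j$. With $\rho_j=\gamma/(1-b_ju)$, we have the partial fraction expansions

$$\theta_0=s^{-1}+\rho_1,\qquad\theta_r=s-\rho_r,$$

and, when $r=2$,

$$\theta_1=\frac{(1-s^2u)(1+s^{-1}u)}{(1-u)(1+su)}=1+\rho_2-\rho_1.$$

The two expansions of $\rho_j$ differ by $\gamma\delta(b_ju)$. So both sides of (7) act on $v_j$ by $\gamma(b_{j+1}^{k+k'}-b_j^{k+k'})$, where terms involving $b_0$ or $b_{r+1}$ are omitted. $\square$

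*Proof of 3.3.* Let $y=x^+_{k_1}\cdots x^+_{k_N}(x_0^-)^N$. Use (6) and (7) to move the raising operators to the right. Since the numbers of raising and lowering operators stay equal, $y$ is congruent modulo $\sum_k\mathcal Ax_k^+$ to a polynomial $\bar y$ in $K^{\pm1}$ and the $h_l$. Thus $y$ acts on any highest weight vector by the value of $\bar y$ at its weight.

If $P(u)=\prod_{j=1}^n(1-a_ju)$, then $\psi_P(u)=\prod_j\theta_0(a_ju)$, so

$$\psi_P(K)=s^n,\qquad\psi_P(h_l)=\theta_0(h_l)\,(a_1^l+\dots+a_n^l).\tag{13}$$

Substituting (13) in $\bar y$ gives a Laurent polynomial $f(a_1,\dots,a_n)$. It suffices to show that $f$ is identically zero.

Regard the $a_j$ as indeterminates. Let $M_0=\mathbb C$ be the trivial module, on which $K$ acts as one and the $h_l$ and $x_k^\pm$ as zero. Let $\mathcal A$ act on

$$M_j=(M_{j-1}\otimes W)((a_j))$$

through $\Delta_{a_j}$. Then $M_n=\mathbb F\otimes W^{\otimes n}$, where $\mathbb F=\mathbb C((a_1))\cdots((a_n))$, and the action is $\mathbb F$-linear.

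The vector $\xi=v_0^{\otimes n}$ is killed by the $x_k^+$, and $K$ and the $h_l$ act on it by (13). Hence $y\xi=f(a_1,\dots,a_n)\xi$. On the other hand, $x_0^-$ increases the sum of the indices of a basis vector $v_{j_1}\otimes\dots\otimes v_{j_n}$ by one, and this sum is at most $2n<N$. So $(x_0^-)^N\xi=0$, and $f=0$. $\square$

## 5 The case of arbitrary rank

Let $V=V(\boldsymbol\psi)$, with highest weight vector $v$. For each $i\in I$, the map $\varphi_i$ makes $V$ an $\mathcal A$-module in which $v$ is a highest weight vector. Its loop weight $\psi$ is given by $\psi^\pm(u^{p_i})=\psi_i^\pm(u)$. The "only if" part of 3.1(ii) is therefore Proposition 3.2.

For the converse, assume that the polynomials $P_i$ exist, and let $\lambda$ be the weight of $v$. Since $V=U^-v$, all weights of $V$ are $\le\lambda$, and $V_\lambda=\mathbb Cv$. We shall use the following fact:

$$\text{a vector of weight $\ne\lambda$ which is killed by every $X^+_{j,k}$ is zero.}\tag{14}$$

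Indeed, as $U=U^-U^0U^+$, the submodule generated by such a vector does not contain $v$.

**Lemma 5.1.** *The module $V$ has only finitely many weights.*

*Proof.* Fix $i\in I$, put $E=e_i^-$, and let $N>2\deg P_i$. Suppose that $E^Nv\ne0$. By repeated use of (14), some product of $N$ elements $X^+_{j,k}$ takes $E^Nv$ to a non-zero multiple of $v$. Comparing weights, every $j$ which appears lies in the orbit of $i$. By (1), each factor is then a multiple of some $\varphi_i(x_k^+)$, which contradicts 3.3. Hence $E^Nv=0$.

Let $y$ be one of the generators $e_j^\pm$, $k_j^{\pm1}$ ($j\in\hat I_\sigma$). The defining relations of $U$ give a constant $c$ such that $E^ny\in UE^{n-c}$ for all $n\ge c$. For $y=e_j^-\ne E$, one takes $c=-a^\sigma_{ij}$: the Serre relation shows, by induction on $n$, that $E^ny$ is a linear combination of the $E^ryE^{n-r}$ with $r\le c$. For the other generators, $c=1$ will do. The vectors killed by some power of $E$ thus form a submodule, which contains $v$ and so equals $V$.

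The operator $e_i^+$ is also locally nilpotent, since the weights are bounded above. Hence every weight vector generates a finite-dimensional module for the copy of $U_{q_i}(sl_2)$ at the node $i$. The set of weights is therefore stable under the $i$th simple reflection ([2], Sect. 10.1). As $i$ is arbitrary, it is stable under the Weyl group of $\mathfrak g_0$. If $w_0$ is the longest element, every weight lies between $w_0\lambda$ and $\lambda$. $\square$

Let $V^n$ be the span of the vectors $X^-_{i_1,k_1}\cdots X^-_{i_n,k_n}v$.

**Lemma 5.2.** *For each $n\ge0$, there is a non-zero polynomial $Q_n$ such that $Q_n(z)X_i^-(z)V^n=0$ for all $i\in I$.*

*Proof.* By 4.1, some non-zero polynomial $Q_0(z)$ kills $\psi_i^+(1/z)-\psi_i^-(1/z)$ for all $i$. By (1) and (4), the series $X^+_{j,l}X_i^-(z)v$ is a scalar multiple of

$$z^l\big(\psi_i^+(1/z)-\psi_i^-(1/z)\big)v.$$

So the coefficients of $Q_0(z)X_i^-(z)v$ are killed by every $X^+_{j,l}$, and they vanish by (14).

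Suppose that $Q_n$ is given, and let $\xi\in V^n$. The series $X_i^-(z)X_j^-(w)\xi$ is killed by $Q_n(w)$. By (5), it is also killed by $Q_n(z)F_{ij}(z,w)$. Since $F_{ij}$ is monic in $z$, these two polynomials are coprime in $\mathbb C(z)[w]$. The ideal they generate in $\mathbb C[z,w]$ therefore contains a non-zero polynomial $R_{ij}(z)$ in $z$ alone. Take $Q_{n+1}=\prod_{i,j}R_{ij}$. $\square$

By 5.2, the restrictions of the operators $X^-_{i,k}$ to $V^n$ satisfy a linear recurrence in $k$, so finitely many of them span the rest. By induction, every $V^n$ is finite-dimensional. By 5.1, $V^n=0$ for large $n$. Hence $V=\sum_nV^n$ is finite-dimensional, and Theorem 3.1 is proved.
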